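\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{conjecture}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\numberwithin{equation}{section}

\title{The sharp threshold for small tripling of balls in groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a bound $|S^{\lceil(1+\eps)n\rceil}|\le K|S^n|$ at a single large radius $n$ forces $|S^{3n}|/|S^n|$ to be bounded if and only if $\eps\ge1/2$. Tessera and Tointon proved this implication for $\eps=1$ and conjectured it for every $\eps>0$. Our counterexamples are finite soluble groups, and our positive results hold in all locally compact groups. For $\eps>1/2$ we obtain a bound that is polynomial in $K$; even for $\eps=1$ the previous bound was doubly exponential. We also show that when $\eps<1/4$ the hypothesis can hold in a virtually free group of exponential growth, and that in nilpotent groups of bounded step the conjecture is true for every $\eps>0$.
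\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is how much the growth of a group at one scale says about its growth at larger scales. Questions of this kind arise when the theory of approximate groups is applied to Cayley graphs; see \cite{bgt,bt,tt} for background and applications.

Let $G$ be a locally compact group with a left Haar measure $\mu$. Throughout, $S$ denotes a precompact symmetric open subset of $G$ containing the identity. We write $S^n$ for the set of products of $n$ elements of $S$, and call it the \emph{ball} of radius $n$. When $G$ is discrete, $S$ is a finite set and we use cardinality in place of $\mu$. We write $x\ll y$ or $x=O(y)$ if $x\le Cy$ for a constant $C$, and $x\asymp y$ if $x\ll y\ll x$. Constants are absolute unless subscripts indicate otherwise.

A set $A$ has \emph{doubling} $\mu(A^2)/\mu(A)$ and \emph{tripling} $\mu(A^3)/\mu(A)$. For a symmetric set, bounded tripling controls all higher powers and makes $A^2$ an approximate group, whereas bounded doubling in general does neither. Balls are better behaved. Breuillard and Tointon \cite[Lemma 2.10]{bt} showed that a bound on $|S^{2n+1}|/|S^n|$ controls the tripling of $S^n$, and Tessera and Tointon later replaced $2n+1$ by $2n$.

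\begin{theorem}[Tessera--Tointon {\cite[Theorem 1.2]{tt}}]\label{thm:tt}
Let $K\ge1$, and suppose that $\mu(S^{2n})\le K\mu(S^n)$ for some $n\ge8K^4$. Then $\mu(S^{3n})\le\exp(\exp(O(K^4)))\mu(S^n)$.
\end{theorem}

In discrete groups they can replace both occurrences of $K^4$ by $K^2$. They went on to propose that the factor $2$ could be lowered to any number greater than $1$, noting that Breuillard had asked similar questions.

\begin{conjecture}[Tessera--Tointon {\cite[Conjecture 1.5]{tt}}]\label{conj}
Let $K\ge1$ and $\eps>0$. If $\mu(S^{\lceil(1+\eps)n\rceil})\le K\mu(S^n)$ for some $n$ that is large enough in terms of $K$ and $\eps$, then $\mu(S^{3n})\ll_{K,\eps}\mu(S^n)$.
\end{conjecture}

As first steps they suggested the case of finitely generated groups, and the case of the hypothesis $\mu(S^{2n-1})\le K\mu(S^n)$. Blachar \cite{blachar}, who proves related one-scale results for the entropy of random walks, records the problem as open. Our main result settles it for every $\eps$.

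\begin{theorem}\label{thm:main}
Conjecture \ref{conj} is true for every $\eps\ge1/2$. It is false for every $\eps<1/2$, even in finite groups.
\end{theorem}

The negative half comes from groups whose growth is polynomial between the radii $2R$ and $3R-1$ and then jumps by as much as we please.

\begin{theorem}\label{thm:example}
Let $R\in\N$ and $L\ge1$. Then there exist a finite soluble group $G$ of derived length at most $3$ and a symmetric set $S\subset G$ containing the identity such that
\[
|S^{2R+k}|\asymp(k+1)^4|S^{2R}|\qquad(0\le k<R)
\]
and $|S^{3R}|\ge L|S^{3R-1}|$. If $R$ is a power of $2$ then $G$ can be taken to be a $2$-group.
\end{theorem}

\begin{corollary}\label{cor:example}
Let $0<\eps<1/2$, let $n\ge16/(1-2\eps)$ be an integer, and let $L\ge1$. Then there is a symmetric subset $S$ of a finite group, containing the identity, such that
\[
|S^{\lceil(1+\eps)n\rceil}|\ll(1-2\eps)^{-4}|S^n|\qquad\text{and}\qquad|S^{\lceil3n/2\rceil}|\ge L|S^n|.
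\]
\end{corollary}

The positive half of Theorem \ref{thm:main} is part \ref{item:endpoint} of the next result. Part \ref{item:poly} shows that much better bounds hold once we move past the threshold.

\begin{theorem}\label{thm:positive}
There is an absolute constant $C$ such that the following hold for all $K\ge2$ and $n\in\N$.
\begin{enumerate}[label=(\roman*)]
\item\label{item:poly} If $\mu(S^{\lceil3n/2\rceil+j})\le K\mu(S^n)$ for some integer $1\le j\le n$, then $\mu(S^{3n})\le K^{O(n/j)}\mu(S^n)$.
\item\label{item:endpoint} If $\mu(S^{\lceil3n/2\rceil})\le K\mu(S^n)$ and $n\ge K^C$, then $\mu(S^{3n})\le\exp(K^{O(1)})\mu(S^n)$.
\end{enumerate}
\end{theorem}

Taking $j=\lfloor n/2\rfloor$ in \ref{item:poly}, we can make the bound in Theorem \ref{thm:tt} polynomial and drop the requirement that $n$ be large in terms of $K$.

\begin{corollary}\label{cor:doubling}
Let $K\ge2$, and suppose that $\mu(S^{2n})\le K\mu(S^n)$ for some $n\ge2$. Then $\mu(S^{3n})\le K^{O(1)}\mu(S^n)$.
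\end{corollary}

\begin{remark*}
The corollary fails for $n=1$, as one sees by taking $S=H\cup\{t,t^{-1}\}$ in the free product of a large finite group $H$ with $\langle t\rangle\cong\Z$. As explained in \cite[\S1]{tt}, results for locally compact groups also apply to balls in locally finite vertex-transitive graphs.
\end{remark*}

The proofs of Theorems \ref{thm:example} and \ref{thm:positive} \ref{item:poly} each have a step resembling a device from Tointon's polylogarithmic Freiman theorem for nilpotent groups \cite[\S3]{polylog}. There the small sets produced by Ruzsa's covering lemma are not absorbed into the structured part of the set. They are left in place, interleaved with the structured factors in one long ordered product, and only at the end does the pigeonhole principle freeze each of them to a single element.

The proof of Theorem \ref{thm:tt} in \cite{tt} does absorb such sets, into high powers of an approximate group, and this is the source of its double exponential. Leaving them in place gives Theorem \ref{thm:positive} \ref{item:poly}. For Theorem \ref{thm:example} we arrange that $S^k$ is an interleaved product $V\Sigma V\cdots\Sigma V$, with $V$ an abelian group so large that $|S^k|$ is determined by the best ways of freezing the copies of $\Sigma$. We then design $V$ so as to dictate which ways are best.

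\bigskip\noindent\textsc{Particular classes of groups.}
For $\eps\ge1/2$, Theorem \ref{thm:positive} combines with \cite[Theorem 1.1]{bt} and Gromov's theorem \cite{gromov} to show that a finite set $S$ satisfying the hypothesis of Conjecture \ref{conj} generates a virtually nilpotent group. For small $\eps$ even this qualitative conclusion is false.

\begin{theorem}\label{thm:free}
Let $0<\eps<1/4$ and let $n\ge48/(1-4\eps)$ be an integer. Then there is a group with a non-abelian free subgroup of finite index, and a finite symmetric generating set $S$ for it containing the identity, such that $|S^{\lceil(1+\eps)n\rceil}|\ll(1-4\eps)^{-2}|S^n|$.
\end{theorem}

Theorem \ref{thm:example} shows that Conjecture \ref{conj} fails in the class of nilpotent groups. It can be rescued by bounding the step.

\begin{theorem}\label{thm:nilp}
Let $s\in\N$, $\eps>0$ and $K\ge1$. Let $S$ be a finite symmetric subset of an $s$-step nilpotent group containing the identity, and suppose that $|S^{\lceil(1+\eps)n\rceil}|\le K|S^n|$ for some $n\ge2^{s+1}/\eps$. Then $|S^{3n}|\le K^{O_{s,\eps}(1)}|S^n|$.
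\end{theorem}

We prove these two theorems in Section \ref{sec:classes}.

\section{Standard tools}\label{sec:tools}
Here we collect the results we need from the literature, together with a reduction to unimodular groups.

\begin{definition*}[approximate group]
A precompact symmetric open set $U$ containing the identity is a \emph{$K$-approximate group} if $U^2$ is covered by at most $K$ left translates of $U$.
\end{definition*}
In that case $U^m$ is covered by at most $K^{m-1}$ left translates of $U$.

\begin{lemma}[Ruzsa's covering lemma \cite{ruzsa}]\label{lem:ruzsa}
Let $A$ be a non-empty precompact open set and $B$ a precompact set. Let $X\subset B$ be maximal such that the sets $xA$ with $x\in X$ are pairwise disjoint. Then $|X|\le\mu(BA)/\mu(A)$ and $B\subset XAA^{-1}$.
\end{lemma}

\begin{theorem}[Balog--Szemer\'edi--Gowers theorem; Tao {\cite[Theorem 5.4]{tao}}]\label{thm:bsg}
Let $K\ge2$, and let $A$ and $B$ be non-empty precompact open subsets of a unimodular locally compact group such that $\|1_A*1_B\|_2^2\ge\mu(A)^{3/2}\mu(B)^{3/2}/K$. Then there exist a $K^{O(1)}$-approximate group $U$ with $\mu(U)\le K^{O(1)}\mu(A)$ and an element $x$ such that $\mu(A\cap Ux)\ge K^{-O(1)}\mu(A)$.
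\end{theorem}
\begin{proof}[Remarks on the proof]
The reference gives a left translate of $U$, which is a right translate of a conjugate of $U$. Squaring $U$ if necessary ensures that it contains the identity.
\end{proof}

\begin{lemma}[Petridis {\cite[Proposition 2.1]{petridis}}]\label{lem:petridis}
Let $A$ and $F$ be non-empty finite subsets of a group. Suppose that $X$ minimises $|XF|/|X|$ among the non-empty subsets of $A$, and let $M$ be the minimum. Then $|YXF|\le M|YX|$ for every finite set $Y$.
\end{lemma}

\begin{lemma}\label{lem:unimodular}
Let $K\ge2$ and suppose that $\mu(S^{\lceil3n/2\rceil})\le K\mu(S^n)$. Then there exist a unimodular locally compact group with Haar measure $\tilde\mu$, and a precompact symmetric open subset $\tilde S$ containing the identity, such that
\[
4kK^{-12}\mu(S^k)\le\tilde\mu(\tilde S^k)\le4kK^{12}\mu(S^k)\qquad(1\le k\le3n).
\]
\end{lemma}
\begin{proof}
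Define the modular function by $\mu(Eg)=\Delta(g)\mu(E)$. The hypothesis gives $\Delta\le K$ on the symmetric set $S^{\lceil n/2\rceil}$, and so $K^{-6}\le\Delta\le K^6$ on $S^{3n}$. Give $\R\times G$ the multiplication $(u,g)(u',g')=(u+\Delta(g)u',gg')$. The measure $d\tilde\mu=\Delta(g)^{-1}\,du\,d\mu(g)$ is invariant under both left and right translations.

Set $\tilde S=JSJ$, where $J=(-1,1)\subset\R$. The projection of $\tilde S^k$ to $G$ is $S^k$. Its fibre over $g$ is a union of intervals centred at $0$, one for each factorisation $g=s_1\cdots s_k$ with $s_i\in S$. The radius of such an interval is $\sum_{i=0}^kc_i\Delta(s_1\cdots s_i)$, where $c_0=c_k=1$ and the other $c_i$ equal $2$. This lies between $2kK^{-6}$ and $2kK^6$, and integrating gives the lemma.
\end{proof}

\section{Construction of the counterexample}\label{sec:example}
Let $T$ be a finite group with a symmetric subset $\Sigma$ containing the identity. A \emph{walk of length $k$} is a sequence $w=(w_0,\ldots,w_k)$ in $T$ with $w_{t-1}^{-1}w_t\in\Sigma$ for every $t$. We often identify a walk with the set of its points. Since $1\in\Sigma$, a walk can always be lengthened by standing still.

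\begin{definition*}[rigid system of patterns]
A \emph{system of patterns} consists of a finite set $I$ of \emph{labels} on which $T$ acts, together with a family $\mathcal P_i$ of subsets of $T$ for each $i\in I$, such that $\mathcal P_{gi}=g\mathcal P_i$ for all $g\in T$. A subset of $T$ \emph{has label $i$} if it contains a member of $\mathcal P_i$.

Given $\ell\in\N$, write $H_i$ for the union of all walks of length at most $\ell$ that have label $i$. The system is \emph{$\ell$-rigid} if $H_j$ does not have label $i$ whenever $i\ne j$. We write $N_k$ for the number of pairs $(i,g)\in I\times T$ such that some walk of length $k$ from $1$ to $g$ has label $i$.
\end{definition*}

Theorem \ref{thm:example} follows from two propositions. The first builds a group whose balls are governed by the labelled walks alone.

\begin{prop}\label{prop:design}
Given an $\ell$-rigid system of patterns, there is a finite set $\Omega$ on which $T$ acts, and for each integer $q\ge2$ a subgroup $V\le(\Z/q\Z)^\Omega$, such that the subset $S=V\Sigma V$ of $(\Z/q\Z)^\Omega\rtimes T$ has the following properties.
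\begin{enumerate}[label=(\roman*)]
\item\label{item:count} For $1\le k\le\ell$ we have $|S^k|=(N_k+o(1))q^{|\Omega|-1}$ as $q\to\infty$.
\item\label{item:jump} If some walk of length $k$ has label $i$ and is not contained in $H_i$, then $|S^k|\ge q^{|\Omega|}$.
\end{enumerate}
\end{prop}

The second supplies a suitable system.

\begin{prop}\label{prop:system}
Let $R\in\N$. Then there exist a finite metabelian group $T$, a set $\Sigma$, and a $(3R-1)$-rigid system of patterns such that $N_{2R}>0$ and
\[
N_{2R+k}\asymp(k+1)^4N_{2R}\qquad(0\le k<R),
\]
and such that some walk of length $3R$ has a label $i$ and is not contained in $H_i$. If $R$ is a power of $2$ then $T$ is a $2$-group.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Apply Proposition \ref{prop:design} to the system given by Proposition \ref{prop:system}, taking $q$ to be a sufficiently large power of $2$.
\end{proof}

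\begin{proof}[Proof of Corollary \ref{cor:example}]
Let $R$ be the least integer with $3R>\lceil(1+\eps)n\rceil$. Then $R\le((1+\eps)n+4)/3$, and so
\[
n-2R\ge\frac{(1-2\eps)n-8}{3}\ge\frac{(1-2\eps)n}{6}.
\]
In particular $2R\le n<3R$. The set $S$ given by Theorem \ref{thm:example} therefore satisfies
\[
|S^{\lceil(1+\eps)n\rceil}|\le|S^{3R-1}|\ll\left(\frac{R}{n-2R}\right)^4|S^n|\ll(1-2\eps)^{-4}|S^n|
\]
and $|S^{\lceil3n/2\rceil}|\ge|S^{3R}|\ge L|S^n|$.
\end{proof}

We now prove the two propositions. The first proof uses the description of balls in a permutational wreath product by \emph{inverted orbits}, due to Bartholdi and Erschler \cite{be}; the sets $D(w)$ below are the complements of such orbits.

\begin{proof}[Proof of Proposition \ref{prop:design}]
Let $\mathcal U$ be the family of subsets of $T$ that have no label, and let $\Omega$ be the disjoint union of $I$ and two copies of $\mathcal U$. The group $T$ acts on $\Omega$, acting on $\mathcal U$ by left translation. Define $H_\omega=\omega$ when $\omega$ belongs to a copy of $\mathcal U$, so that $H_{g\omega}=gH_\omega$ for all $\omega\in\Omega$ and $g\in T$.

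Let $V$ be the group of functions $\Omega\to\Z/q\Z$ that vanish at every $\omega$ with $1\in H_\omega$. Then $gVg^{-1}$ consists of the functions that vanish at every $\omega$ with $g\in H_\omega$. For a walk $w$, set
\[
D(w)=\{\omega\in\Omega:w\subset H_\omega\},
\]
and let $V(w)$ be the group of functions vanishing on $D(w)$.

We have $S^k=V\Sigma V\cdots\Sigma V$. Freeze the copies of $\Sigma$ to elements $\sigma_1,\ldots,\sigma_k$, and let $w$ be the walk with $w_0=1$ and $w_t=\sigma_1\cdots\sigma_t$. Then
\[
V\sigma_1V\cdots\sigma_kV=\Big(\prod_{t=0}^kw_tVw_t^{-1}\Big)w_k=V(w)w_k.
\]
Hence
\begin{equation}\label{eq:frozen}
S^k=\bigcup_wV(w)w_k,\qquad|V(w)|=q^{|\Omega|-|D(w)|},
\end{equation}
where the union is over the walks of length $k$ starting at $1$. The number of these walks does not depend on $q$.

If $w$ has no label then it is itself a member of $\mathcal U$, and so $|D(w)|\ge2$. If $w$ has label $i$ then it lies in no member of $\mathcal U$, and by rigidity it lies in no $H_j$ with $j\in I\setminus\{i\}$. In this case $D(w)=\{i\}$ if $w\subset H_i$, and $D(w)=\varnothing$ otherwise. Since we may translate any walk so that it starts at $1$, this proves \ref{item:jump}.

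If $k\le\ell$ then every walk of length $k$ with label $i$ lies in $H_i$. The labelled walks therefore contribute to \eqref{eq:frozen} exactly $N_k$ distinct sets of size $q^{|\Omega|-1}$, any two of which share at most $q^{|\Omega|-2}$ elements. Each of the remaining walks contributes at most $q^{|\Omega|-2}$ elements, and \ref{item:count} follows.
\end{proof}

We turn to Proposition \ref{prop:system}. Let $\Lambda=(\Z/8R\Z)^2$, and write $|p|$ for the $\ell^1$-distance from $p\in\Lambda$ to $0$. Define a homomorphism $\ph:\Lambda\to\Z/2R\Z$ by $\ph(u,v)=u-v$. Let $Q\ge6|\Lambda|$ be a power of $2$, and set
\[
T=(\Z/Q\Z)^\Lambda\rtimes\Lambda,\qquad(f,p)(f',p')=(f+f'(\,\cdot-p),\,p+p').
\]
If $x=(f,p)$ we call $p$ the \emph{position} of $x$, and we call $x(m)=f(m)$ the value of \emph{lamp $m$} at $x$. Let $W$ be the subgroup of those $(f,0)$ with $f$ supported on $\ker\ph$, and set
\[
\Sigma=W\{(0,p):|p|\le1\}W.
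\]
Thus one step of a walk moves from a position $p$ to a position $p'$ with $|p-p'|\le1$. It may reset any of the lamps $m$ with $\ph(m)\in\{\ph(p),\ph(p')\}$, and no others.

The labels are the pairs $(m,c)\in\Lambda\times\Z/Q\Z$, with $T$ acting by $(f,p)(m,c)=(m+p,\,c+f(m+p))$. Put $\alpha=(R,0)$ and $\beta=(0,R)$. We let $\mathcal P_{(m,c)}$ consist of the sets $\{x,z,y\}$ such that
\begin{itemize}
\item the positions of $x$, $z$ and $y$ are $m+\alpha$, $m$ and $m+\beta$, respectively;
\item $x(m)=c$ and $y(m)=c+1$; and
\item $y(m')-x(m')\notin\{0,1,-1\}$ for every $m'\ne m$.
\end{itemize}
These conditions are compatible with left translation, so they define a system of patterns. The point of the construction is that a short walk through such a pattern can give lamp $m$ a third value only while it is close to the corner $m$. To make this precise, let
\[
C=\{(u,v)\in\Lambda:|u|<R/2,\ |v|<R/2\}.
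\]

\begin{lemma}\label{lem:walks}
Let $0\le k<R$, and let $w$ be a walk of length $2R+k$ with label $(0,c)$.
\begin{enumerate}[label=(\roman*)]
\item\label{item:ends} After being reversed if necessary, $w$ starts within distance $k$ of $\alpha$ with lamp $0$ equal to $c$, and ends within distance $k$ of $\beta$ with lamp $0$ equal to $c+1$.
\item\label{item:lamp} At each point of $w$ whose position is not in $C$, lamp $0$ is equal to $c$ or $c+1$.
\item\label{item:position} No point of $w$ has its position in $(C-\alpha)\cup(C-\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose times $t_x,t_z,t_y$ at which $w$ visits the three points of a pattern. We have $|\alpha|=|\beta|=R$ and $|\alpha-\beta|=2R$, and $w$ has length less than $3R$, so $t_z$ lies between the other two times. We may assume that $t_x<t_z<t_y$. Each of the two intervals between these times has length at least $R$. It follows that
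\begin{equation}\label{eq:times}
t_x\le k,\qquad(2R+k)-t_y\le k,\qquad t_z-t_x<2R,\qquad t_y-t_z<2R.
\end{equation}
Lamp $0$ cannot change during an interval of time unless the position lies in $\ker\ph$ at some moment of that interval. Both $\alpha$ and $\beta$ are at distance $R$ from $\ker\ph$. Lamp $0$ is therefore equal to $c$ up to time $t_x$, and to $c+1$ from time $t_y$ onwards. This proves \ref{item:ends}.

Suppose that lamp $0$ differs from $c$ at a time $t\in[t_x,t_z]$, when the position is $p$. Then the position is in $\ker\ph$ at some time $t'\in[t_x+R,t]$, and $t_z-t'<R$ by \eqref{eq:times}. In particular $|p|<R$, so we may write $p=(u,v)$ with $|u|+|v|<R$. The distance from $p$ to $\ker\ph$ is then at least $|u-v|$, and so
\[
2\max\{|u|,|v|\}=|u-v|+|u+v|\le(t-t')+(t_z-t)<R.
\]
Thus $p\in C$. The same argument with time reversed applies if lamp $0$ differs from $c+1$ at a time in $[t_z,t_y]$. This proves \ref{item:lamp}.

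For \ref{item:position}, by symmetry it is enough to consider $p\in C-\alpha$. Then $p=(u,v)$ with $-3R/2<u<-R/2$ and $|v|<R/2$, and so
\[
|p-\alpha|>R,\qquad|p-\beta|>R,\qquad|\alpha-p|+|p|>2R,\qquad|p|+|p-\beta|\ge2|u|+R>2R.
\]
By \eqref{eq:times}, these four inequalities exclude a visit to $p$ before $t_x$, after $t_y$, during $[t_x,t_z]$ and during $[t_z,t_y]$, respectively.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:system}]
Take $\ell=3R-1$. We check rigidity first. By translation it suffices to consider a pattern $\{x,z,y\}\in\mathcal P_{(m,c')}$ contained in $H_{(0,c)}$, and to show that $(m,c')=(0,c)$.

The position of $z$ is $m$, so Lemma \ref{lem:walks} \ref{item:position} shows that neither $m+\alpha$ nor $m+\beta$ lies in $C$. These are the positions of $x$ and $y$, so Lemma \ref{lem:walks} \ref{item:lamp} gives $x(0),y(0)\in\{c,c+1\}$. In particular $y(0)-x(0)\in\{0,1,-1\}$, which forces $m=0$. We now have $\{c',c'+1\}\subset\{c,c+1\}$, and so $c'=c$ because $Q>2$.

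Next we estimate $N_{2R+k}$ for $0\le k<R$. Suppose that a walk of length $2R+k$ from the identity to $(f,p)$ has label $(m,c)$. By Lemma \ref{lem:walks} \ref{item:ends}, either
\[
|m+\alpha|\le k,\qquad|p-m-\beta|\le k,\qquad c=0,\qquad f(m)=1,
\]
or
\[
|m+\beta|\le k,\qquad|p-m-\alpha|\le k,\qquad c=-1,\qquad f(m)=-1.
\]
Hence $N_{2R+k}\ll(k+1)^4Q^{|\Lambda|-1}$.

Conversely, choose $m$ and $p$ with $|m+\alpha|\le k/2$ and $|p-m-\beta|\le k/2$. Choose $f$ with $f(m)=1$ and $f(m')\notin\{0,1,-1\}$ for every $m'\ne m$. Walk from the identity to the position $m+\alpha$ without altering any lamp, and then in $2R$ steps through $m$ to $m+\beta$. During these $2R$ steps $\ph$ takes every value in $\Z/2R\Z$, so we can set the lamps to $f$ on the way. Finally, walk to $p$ without altering any lamp. This walk has length at most $2R+k$, has label $(m,0)$, and ends at $(f,p)$. Since $Q\ge6|\Lambda|$, we obtain
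\[
N_{2R+k}\gg(k+1)^4(Q-3)^{|\Lambda|-1}\gg(k+1)^4Q^{|\Lambda|-1}.
\]

It remains to find the walk of length $3R$. Take a walk of length $2R$ from position $\alpha$ to position $\beta$ with label $(0,0)$. Continue it for $R$ steps to the position $(R,R)\in\ker\ph$, setting lamp $0$ to $2$ on the last step. By Lemma \ref{lem:walks} \ref{item:lamp}, the final point is not in $H_{(0,0)}$.
\end{proof}

\section{Covering arguments}\label{sec:covering}
In this section we prove Theorem \ref{thm:positive}, and so complete the proof of Theorem \ref{thm:main}. Lemma \ref{lem:unimodular} allows us to assume that $G$ is unimodular, at the cost of replacing $K$ by $K^{O(1)}$ in the hypotheses and of a factor $K^{24}$ in the conclusions. We make this assumption from now on. We also write $h=\lceil n/2\rceil$, so that $n+h=\lceil3n/2\rceil$ and $S^n\subset S^hS^h$.

We begin by finding structure in a dense part of the ball.

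\begin{prop}\label{prop:dense}
Suppose that $\mu(S^{n+h})\le K\mu(S^n)$. Then there exist a $K^{O(1)}$-approximate group $U$ with $\mu(U)\le K^{O(1)}\mu(S^n)$, and an open set $A\subset S^n$ with $\mu(A)\ge K^{-O(1)}\mu(S^n)$, such that $AA^{-1}\subset U$.
\end{prop}
\begin{proof}
Put $B=S^{n+h}$. Given $g\in S^n$, write $g=g_1g_2$ with $g_1,g_2\in S^h$. The set $g_1S^n=gg_2^{-1}S^n$ is contained in both $B$ and $gB$, and so $\mu(B\cap gB)\ge\mu(S^n)$. Therefore
\[
\int_B1_{S^n}*1_B\,d\mu=\int_{S^n}\mu(B\cap gB)\,d\mu(g)\ge\mu(S^n)^2,
\]
and the Cauchy--Schwarz inequality gives
\[
\|1_{S^n}*1_B\|_2^2\ge\frac{\mu(S^n)^4}{\mu(B)}\ge K^{-5/2}\mu(S^n)^{3/2}\mu(B)^{3/2}.
\]
Let $U_0$ and $x$ be the approximate group and the element given by Theorem \ref{thm:bsg}. We may take $A=S^n\cap U_0x$ and $U=U_0^2$.
\end{proof}

With a little extra room in the hypothesis, we can move a short element past $U$ at polynomial cost.

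\begin{lemma}\label{lem:commensurate}
Suppose that $\mu(S^{n+h+j})\le K\mu(S^n)$, and let $A$ and $U$ be as in Proposition \ref{prop:dense}. Then for each $g\in S^j$ the set $UgU$ is covered by $K^{O(1)}$ left translates of $U$.
\end{lemma}
\begin{proof}
Both $S^hA$ and $S^hgA$ lie in $S^{n+h+j}$. Applying Lemma \ref{lem:ruzsa} to $A$ and to $gA$, we find that $S^h$ is covered by $K^{O(1)}$ left translates of $U$, and also by $K^{O(1)}$ left translates of $gUg^{-1}$. The intersection of a translate of the first kind with one of the second is contained in a left translate of the symmetric set $D=U^2\cap gU^2g^{-1}$. Hence $S^h\subset YD$ for some set $Y$ of size at most $K^{O(1)}$.

Since $S^h$ is symmetric, we also have $S^h\subset DY^{-1}$. Writing $E=U^4\cap gU^4g^{-1}$, we conclude that
\[
S^n\subset S^hS^h\subset YEY^{-1},
\]
and so $\mu(E)\ge K^{-O(1)}\mu(S^n)$. This gives $\mu(UE)\le\mu(U^5)\le K^{O(1)}\mu(E)$. By Lemma \ref{lem:ruzsa} there is a set $Z$ of size at most $K^{O(1)}$ with $U\subset ZE^2\subset ZgU^8g^{-1}$. Thus $UgU\subset ZgU^9$, and the lemma follows because $U$ is a $K^{O(1)}$-approximate group.
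\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive} \ref{item:poly}]
Let $A$ and $U$ be as in Proposition \ref{prop:dense}. Lemma \ref{lem:ruzsa} gives a set $X\subset S^j$ of size at most $K^{O(1)}$ with $S^j\subset XU$. Putting $k=\lceil3n/j\rceil$, we have
\[
S^{3n}\subset XUXU\cdots XU,
\]
with $k$ copies of $XU$. By the pigeonhole principle there are $x_1,\ldots,x_k\in X$ such that
\[
\mu(S^{3n})\le|X|^k\mu(x_1Ux_2U\cdots x_kU).
\]
Applying Lemma \ref{lem:commensurate} to $x_2,\ldots,x_k$ in turn shows that $x_1Ux_2U\cdots x_kU$ is covered by $K^{O(k)}$ left translates of $U$. Hence $\mu(S^{3n})\le K^{O(k)}\mu(S^n)$.
\end{proof}

At the threshold there is no room to apply Lemma \ref{lem:commensurate}. We use instead a streamlined form of the argument of \cite[\S3]{tt}.

\begin{proof}[Proof of Theorem \ref{thm:positive} \ref{item:endpoint}]
Let $A$ and $U$ be as in Proposition \ref{prop:dense}. For $0\le i\le h$, let $\nu(i)$ be the largest size of a set $X\subset S^i$ whose translates $xA$ are pairwise disjoint, where $S^0=\{1\}$. The function $\nu$ is non-decreasing, and by Lemma \ref{lem:ruzsa} it takes values in $\{1,\ldots,M\}$ for some integer $M\le K^{O(1)}$.

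If $C$ is large enough then $h\ge M$, so that $j=\lfloor h/M\rfloor$ is at least $h/(2M)$. Two consecutive terms of the sequence $\nu(0),\nu(j),\ldots,\nu(Mj)$ must be equal, say $\nu(i)=\nu(i+j)$. A set $X\subset S^i$ attaining $\nu(i)$ is then also maximal in $S^{i+j}$, and so $S^{i+j}\subset XU$ by Lemma \ref{lem:ruzsa}. In particular $S^jX\subset XU$, and induction gives $S^{i+kj}\subset XU^k$ for every $k\in\N$. Taking $k=12M$, so that $kj\ge3n$, we obtain
\[
\mu(S^{3n})\le M\mu(U^{12M})\le K^{O(M)}\mu(S^n).\qedhere
\]
\end{proof}

\section{Virtually free groups and nilpotent groups}\label{sec:classes}
Theorem \ref{thm:free} is a second application of Proposition \ref{prop:design}. This time $T$ is an ordinary lamplighter group, which has the advantage that its small balls lift to a virtually free group.

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $R$ be the least integer with $5R>\lceil(1+\eps)n\rceil$. Then $R\le((1+\eps)n+6)/5$, and so $n-4R\ge(1-4\eps)n/10$. As in the proof of Corollary \ref{cor:example}, it suffices to find a set $S$ generating a group of the required kind such that
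\begin{equation}\label{eq:quadratic}
|S^{4R+k}|\asymp(k+1)^2|S^{4R}|\qquad(0\le k<R).
\end{equation}

Let $T=(\Z/2\Z)\wr(\Z/20R\Z)$. Let $a$ be the generator that switches lamp $0$, let $\tau$ be the unit shift, and set $\Sigma=\langle a\rangle\{1,\tau,\tau^{-1}\}\langle a\rangle$. A walk can thus alter a lamp only by visiting its position.

A label is a pair $(m,g)$, where $m$ is a position and $g$ is a configuration of the lamps outside $[m-R,m+R]$. The group $T$ acts on labels in the natural way. Let $\mathcal P_{(m,g)}$ consist of the pairs $\{x,y\}$ such that $x$ and $y$ both have position $m$, both agree with $g$ outside $[m-R,m+R]$, and differ from each other at both of the lamps $m\pm R$. Take $\ell=5R-1$.

Consider a walk of length at most $\ell$ that visits such a pair with label $(0,g)$, say $x$ first and $y$ second. We may regard its positions as integers in $(-5R,5R)$. Between $x$ and $y$ it must visit both $R$ and $-R$, which takes at least $4R$ steps. The parts before $x$ and after $y$ therefore have total length less than $R$, and alter only lamps in $(-R,R)$.

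We claim that a point of the walk with position $p$ agrees with $g$ at every lamp $b\notin[-R,R]$ such that $|b-p|\ge R$. If not, we may assume that $b>R$. Between $x$ and $y$ the walk must then visit the positions $0,b,p,b,0$ in this order, and it must also visit $-R$. If it visits $-R$ between the two visits to $b$ then it takes at least $4b+2R$ steps. Otherwise it takes at least $2b+2|b-p|+2R$ steps. Both numbers exceed $6R$, which proves the claim.

Now suppose that $H_{(0,g)}$ contains a pair $\{x',y'\}\in\mathcal P_{(m,g')}$. If $m\ne0$ then one of the lamps $m\pm R$ lies outside $[-R,R]$. The claim shows that $x'$ and $y'$ agree at that lamp, a contradiction. Hence $m=0$, and the claim then gives $g'=g$. The system is therefore $\ell$-rigid.

Let $0\le k<R$, and suppose that a walk of length $4R+k$ from the identity to $(f,p)$ has label $(m,g)$. By the above, $|m|\le k$, $|p-m|\le k$ and $g=0$, and $f$ is supported on $[m-R,m+R]$ with $f(m\pm R)=1$. Conversely, every such choice with $|m|\le k/2$ and $|p-m|\le k/2$ is realised by a walk through the positions $0,m,m-R,m+R,m,p$. Thus $N_{4R+k}\asymp(k+1)^22^{2R}$. For large $q$, Proposition \ref{prop:design} gives a set $S=V\Sigma V$ in the finite group $(\Z/q\Z)^\Omega\rtimes T$ that satisfies \eqref{eq:quadratic}.

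To lift this example, write $a_i=\tau^ia\tau^{-i}$ and set
\[
\tilde T=\langle a,\tau\mid a^2=1,\ [a,a_i]=1\ (1\le i\le10R)\rangle.
\]
This is an HNN extension of $(\Z/2\Z)^{10R+1}$ over subgroups of index $2$. It acts cocompactly on a $4$-regular tree with finite stabilisers, and so has a non-abelian free subgroup of finite index \cite[Chapter II, \S2.6]{serre}. It maps onto $T$, and hence acts on $\Omega$.

Define $\tilde\Sigma\subset\tilde T$ by the same formula as $\Sigma$, and let $\tilde S=V\tilde\Sigma V\subset(\Z/q\Z)^\Omega\rtimes\tilde T$. For $k<5R$, every element of $\tilde\Sigma^k$ can be written as $\big(\prod_{|i|\le k}a_i^{e_i}\big)\tau^p$ with $e_i\in\{0,1\}$ and $|p|\le k$. Distinct expressions of this form have distinct images in $T$. It follows that $|\tilde S^k|=|S^k|$ for $k<5R$, so $\tilde S$ also satisfies \eqref{eq:quadratic}. Finally, $\langle\tilde S\rangle$ contains $\tilde T$ as a subgroup of finite index.
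\end{proof}

For Theorem \ref{thm:nilp} we run Petridis's proof of the Pl\"unnecke inequalities once for each term of the lower central series.

\begin{proof}[Proof of Theorem \ref{thm:nilp}]
Put $c=2^{s+1}$ and $j=\lfloor\eps n/c\rfloor\ge1$, and let $A=S^n$ and $B=S^j$. Then $|AB^c|\le K|A|$, and $A\subset B^m$ for some $m\ll_{s,\eps}1$.

With the convention $[x,b]=x^{-1}b^{-1}xb$, define $C_1=B$ and $C_{i+1}=\{[x,b]^{\pm1}:x\in C_i,\,b\in B\}$, and put $E_i=\bigcup_{l\ge i}C_l$. Then $1\in E_{i+1}\subset E_i\subset B^c$ and $E_{s+1}=\{1\}$. For $b\in B$ we have $b^{-1}E_ib\subset E_iE_{i+1}$, and so induction on $t$ gives
\begin{equation}\label{eq:conjugate}
y^{-1}E_iy\subset E_iE_{i+1}^{2^t-1}\subset E_i^{2^t}\qquad(y\in B^t).
\end{equation}

We show by downward induction on $i$ that for every $k\in\N$ there is a non-empty set $X\subset A$ such that
\begin{equation}\label{eq:induction}
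|XB^cE_i^k|\le K^{O_{s,\eps,k}(1)}|X|.
\end{equation}
For $i=s+1$ we may take $X=A$. Suppose that the statement holds for $i+1$, and put $F=B^cE_{i+1}^{2^m}$. Let $X$ and $M$ be as in Lemma \ref{lem:petridis}, so that $M\le K^{O_{s,\eps}(1)}$ by the induction hypothesis. By \eqref{eq:conjugate} we have $E_iX\subset XF$, and hence
\[
|E_i^lX|\le|E_i^{l-1}XF|\le M|E_i^{l-1}X|
\]
for every $l\in\N$. Thus $|E_i^lX|\le M^l|X|$. Since $XB^c\subset B^{m+c}$, a second use of \eqref{eq:conjugate} gives $XB^cE_i^k\subset E_i^lXF$ with $l=2^{m+c}k$. By Lemma \ref{lem:petridis} this set has size at most $M^{l+1}|X|$, which proves \eqref{eq:induction}.

When $i=1$ and $k=3m$, the set on the left of \eqref{eq:induction} contains a translate of $S^{3n}$, and the theorem follows.
\end{proof}

\begin{remark*}
In the situation of Theorem \ref{thm:nilp}, Lemma \ref{lem:ruzsa} and the standard bounds for sets of small tripling make $S^{2n}$ a $K^{O_{s,\eps}(1)}$-approximate group. By \cite[Corollary 1.8]{polylog}, the ball $S^n$ is therefore covered by $\exp(O_{s,\eps}(\log^{O(s)}2K))$ translates of a coset nilprogression of rank $O_{s,\eps}(\log^{O(s)}2K)$ that lies in a ball of radius $O_{s,\eps,K}(n)$.
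\end{remark*}

\begin{remark*}
Two related questions are not answered here. First, the sets $S$ in our counterexamples grow with $n$, as Conjecture \ref{conj} permits. We do not know what happens if $n$ must also be large in terms of $|S|$. Second, for $1/4\le\eps<1/2$ we do not know whether a finite set satisfying the hypothesis of the conjecture must generate a virtually nilpotent group.
\end{remark*}

\end{document}
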